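\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fT}{\mathfrak T}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Gr}{Gr}

\title[Tropical curves and flag manifolds]{Tropical curves and Gromov-Witten invariants of flag manifolds and their zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
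We prove a tropical formula for the genus zero Gromov-Witten invariants of every flag manifold $G/P$, with arbitrary Schubert insertions and descendants. It extends to smooth zero loci of globally generated bundles on $G/P$, with ambient insertions. Among these are the moduli spaces of rank two bundles with fixed odd determinant on curves of every genus $g\geq 2$. The weights of the tropical curves are built from the Cartan matrix and from minimal energies of point charges on a metric tree. We also show that Nishinou's formula, which uses a toric degeneration with a small resolution, fails for $\Gr(3,6)$.
\end{abstract}

\section{Introduction}

The correspondence theorems of Mikhalkin \cite{Mi} and Nishinou-Siebert \cite{NS} turn counts of rational curves in toric varieties into counts of graphs. Nishinou \cite{N} proposed to do the same for Fano manifolds, by degenerating them to toric varieties which have small resolutions. His examples were the flag manifolds of type A and a moduli space of bundles on a curve of genus two. General Schubert conditions were left open \cite[Remark 3.28]{N}.

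This approach already fails for point conditions. One twisted cubic passes through three general points of $\Gr(3,6)$, but the count on the toric degeneration is zero (Proposition \ref{counter}). In this paper we give a different tropical formula. It holds in every Lie type and degree, for all Schubert insertions, and for zero loci in flag manifolds (Theorem \ref{main} and Corollary \ref{count}).

There are two steps. A flag manifold is rarely a complete intersection in a toric variety. However, its Bott-Samelson resolution is cut out of a product of projective spaces $\PP$ in several stages, each time by a bundle which is defined only on the preceding stage. The $K$-classes of these bundles extend to $\PP$, and this suffices to find the virtual class of the space of rational curves. The second step computes the Chern roots of the bundles $\pi_*f^*\cO(a)$ on the space of stable maps to $\PP$. They are the successive differences of the least energies of $1,2,3,\dots$ charges on the tropical curve.

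The numbers in question can also be computed by torus localization (\cite{Ko}, see also \cite{A}), so what is new here is their tropical description. Earlier correspondence theorems concern toric varieties \cite{Gr,Ra,MR,CK}, or logarithmic invariants of spaces such as cluster varieties \cite{Ma}. Virtual cycles of tropical curves in tropical varieties were studied by Gathmann and Ochse \cite{GO}. We follow \cite{GKM,Gr,Ra} in tropicalizing the moduli space. Presenting a projective bundle as a zero locus in a trivial one is a device used by Iritani and Koto \cite{IK}, and Fan \cite{Fa} proved that its invariants depend only on the base and the Chern classes. Lemma \ref{push} is an argument of the kind found in \cite{La,Mn}. The relation between determinants and Fekete points comes from non-archimedean potential theory \cite{BR,BE}. The greedy rule in Remark \ref{greedy} is a form of Bhargava's $P$-orderings \cite{Bh}, and Chern roots of matroids are described in a similar way in \cite{BEST}.

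The result has limits. The formula is signed, so it is not a positive rule for Schubert calculus. The tropical curves lie in a space of dimension larger than that of the manifold. We treat neither arbitrary Fano manifolds with toric degenerations nor non-ambient insertions on zero loci.

Section 2 contains the counterexample and the construction which replaces the degeneration. In Section 3 we define the tropical invariants and prove the formula. Section 4 makes it explicit for flag manifolds of type A and for moduli spaces of bundles.

\section{Toric degenerations and towers}

We work over $\bC$. The Gelfand-Cetlin degeneration of $\Gr(3,6)$ is the variety $X_0\subset\bP^{19}$ with equations
\[
p_Ip_J=p_{I\wedge J}\,p_{I\vee J}.
\]
Here $I,J$ run over the incomparable pairs of three-element subsets of $\{1,\dots,6\}$, ordered componentwise. It is a toric Fano variety with $-K_{X_0}=\cO(6)$, and it has a small resolution \cite{BCKS}. A map $\bP^1\to X_0$ is \emph{torically transverse} if it meets the open torus and avoids the toric strata of codimension at least two.

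\begin{prop}\label{counter}
No torically transverse map $\bP^1\to X_0$ of degree three passes through three general points.
\end{prop}
\proof
Such a map meets the toric boundary in $e\leq 18$ points. So these maps, with three marked points $0,1,\infty$, form a family of dimension at most $9+18=\dim X_0^3$. Hence only finitely many of them send the marked points to three given general points.

The coordinate $p_{123}$ occurs in none of the equations, because every $I\neq 123$ satisfies $I\geq 124$. Write one of these maps by binary cubics, and add $\epsilon\, s_0s_1(s_0-s_1)$ to its coordinate $p_{123}$. For small $\epsilon$ we obtain infinitely many torically transverse maps to $X_0$ with the same values at $0,1,\infty$. So the finite set is empty. \qed\\

By \cite{NS,Gr}, the corresponding tropical count is zero. On the other hand, $\langle pt,pt,pt\rangle_{0,3,3}=1$ for $\Gr(3,6)$ \cite{BKT}. Thus \cite[Theorem 3.26]{N} does not hold as stated. The step which fails is the irreducibility claim in \cite[Lemma 3.19]{N}: the variety $X_0$ is a cone, and any three points are joined to its vertex by lines.

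We use the following structure instead. Let
\[
\PP=\bP^{m_1}\times\dots\times\bP^{m_N},\qquad m_j\geq 1.
\]
Write $y_j\in K(\PP)$ for the class of the hyperplane bundle of the $j$-th factor, $H_j$ for its first Chern class, and $y^a=[\cO(a)]$ for $a\in\bZ^N$. Since $y_j^{-1}=\sum_{i=0}^{m_j}(1-y_j)^i$, every $\kappa\in K(\PP)$ has a unique expansion
\begin{equation}\label{expand}
\kappa=\sum_{0\leq a_j\leq m_j} n_a\,y^a,\qquad n_a\in\bZ.
\end{equation}

\begin{df}
A subvariety $Z\subset\PP$ is a \emph{tower} with classes $\kappa_1,\dots,\kappa_t\in K(\PP)$ if there are smooth projective varieties
\[
\PP=W_0\supset W_1\supset\dots\supset W_t=Z
\]
such that $W_j$ is the zero scheme of a regular section of a globally generated vector bundle $F_j$ on $W_{j-1}$, and $[F_j]=\kappa_j|_{W_{j-1}}$.
\end{df}

The bundle $F_j$ itself need not extend to $\PP$.

Let $G$ be a simply connected semisimple group with Borel subgroup $B$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $L_\lambda$ be the line bundle on $G/B$ of weight $\lambda$, with the convention that it is globally generated when $\lambda$ is dominant. Let $P\supset B$ be a proper parabolic subgroup. Fix a reduced word $(i_1,\dots,i_N)$ for the shortest element of the coset $w_0W_P$, so that $N=\dim G/P$. The Bott-Samelson varieties $Z_j$, with their maps $\mu_j:Z_j\to G/B$, are defined by
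\[
Z_0=B/B,\qquad Z_j=Z_{j-1}\times_{G/P_{i_j}}G/B,
\]
where $P_i$ is the minimal parabolic subgroup of $\alpha_i$. The induced map $\mu:Z=Z_N\to G/P$ is birational \cite[Section 2.2]{BK}.

For a weight $\lambda$ and $0\leq j\leq N$, define $\lambda^{(j)}\in\bZ^N$ as follows. Its $l$-th entry is $\langle\lambda,\alpha_{i_l}^\vee\rangle$ if $l\leq j$ and $i_l\notin\{i_{l+1},\dots,i_j\}$, and is zero otherwise.

\begin{prop}\label{BS}
The variety $Z$ is a tower in $\bP^1\times\bP^2\times\dots\times\bP^N$ with classes
\begin{equation}\label{kappa}
\kappa_j=y_j\Bigl(j+1-y^{-\omega_{i_j}^{(j-1)}}-y^{(\alpha_{i_j}-\omega_{i_j})^{(j-1)}}\Bigr),\qquad 1\leq j\leq N.
\end{equation}
We have $[\mu_N^*L_\lambda]=y^{\lambda^{(N)}}|_Z$. The classes $H_j$ form a basis of $H^2(Z,\bZ)$, and restriction from $\PP$ to $Z$ is surjective in cohomology and in $K$-theory.
\end{prop}
\proof
Put $\mathcal L_j=\mu_j^*L_{\omega_{i_j}}$. If $i\neq i_j$, then $L_{\omega_i}$ comes from $G/P_{i_j}$, so $\mu_j^*L_{\omega_i}=\mu_{j-1}^*L_{\omega_i}$. By induction, $\mu_j^*L_\lambda$ is the monomial in $\mathcal L_1,\dots,\mathcal L_j$ with exponent $\lambda^{(j)}$.

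Let $i=i_j$, and let $\pi_i:G/B\to G/P_i$ be the projection. It is a $\bP^1$-bundle on whose fibers $L_{\omega_i}$ has degree one. There is an exact sequence
\[
0\to L_{\omega_i-\alpha_i}\to\pi_i^*\pi_{i*}L_{\omega_i}\to L_{\omega_i}\to 0 .
\]
The middle term is globally generated, since a base point free system of degree one on $\bP^1$ is complete. Let $E_j$ be the dual of its pullback by $\mu_{j-1}$. Then $Z_j$ is the bundle of lines in $E_j$, and $\cO(1)=\mathcal L_j$.

As $\dim Z_{j-1}=j-1$, the rank two bundle $E_j^\vee$ is generated by $j+1$ general sections. They make $E_j$ a subbundle of $\cO^{j+1}$. Then $Z_j\subset Z_{j-1}\times\bP^j$ is the zero scheme of the tautological section of
\[
F_j=(\cO^{j+1}/E_j)\boxtimes\cO(1).
\]
The section is regular, and $F_j$ is globally generated with class \eqref{kappa}. So we can take $W_j=Z_j\times\bP^{j+1}\times\dots\times\bP^N$. The last assertions follow from the projective bundle theorem. \qed

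\section{Computing Gromov-Witten invariants by tropical curves}

Fix $\PP$, a degree $d\in\bZ_{\geq0}^N$ and a number $k\geq 3$ of marked points. Invariants with fewer marked points are recovered by the divisor equation. The stack $\Mb=\Mb_{0,k}(\PP,d)$ is smooth and irreducible \cite{FP}.

\subsection{Tropical curves}

Let $S$ be the set of labels
\[
x_2,\dots,x_k,\qquad p_{j\ell\nu}\quad(1\leq j\leq N,\ 0\leq\ell\leq m_j,\ 1\leq\nu\leq d_j).
\]
A point of the variety $U$ consists of distinct complex numbers labelled by $S$, with $x_2=0$ and $x_3=1$, together with numbers $c_{j\ell}\in\bC^*$, with $c_{j0}=1$. Put $x_1=\infty$. The polynomials
\[
f_{j\ell}(s)=c_{j\ell}\prod_{\nu=1}^{d_j}(s-p_{j\ell\nu})
\]
define a stable map $f:(\bP^1,x_1,\dots,x_k)\to\PP$. The resulting morphism $U\to\Mb$ is dominant and generically finite, of degree
\[
D=\prod_{j=1}^N(d_j!)^{m_j+1}.
\]

The variety $U$ is the complement of a hyperplane arrangement. Let $\fT$ be its tropicalization in the coordinates
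\[
\delta_{pq}=\log|p-q|\quad(p\neq q\in S),\qquad u_{j\ell}=\log|c_{j\ell}|.
\]
It is the moduli fan of labelled rational tropical curves of degree $d$, with all weights equal to one \cite{GKM,Gr}. We describe the curve attached to a point of $\fT$. Put $\delta_{pp}=-\infty$, and let $\Gamma$ be the metric tree
\[
\Gamma=(S\times\bR)/\sim,\qquad (p,t)\sim(q,t)\ \text{ if }\ t\geq\delta_{pq}.
\]
Its ends are $x_1$, at $t=+\infty$, and the points $p=(p,-\infty)$. Define
\[
\langle(p,t),(q,t')\rangle=\max(t,t',\delta_{pq}),
\]
\[
h_{j\ell}(\zeta)=u_{j\ell}+\sum_\nu\langle\zeta,p_{j\ell\nu}\rangle,\qquad g_j=\max_\ell h_{j\ell}.
\]
Then $h:\Gamma\to\prod_j\bR^{m_j+1}/\bR(1,\dots,1)$ is a tropical curve which contracts the ends $x_i$.

By a \emph{PL function} on $\fT$ we mean a continuous function which is linear, with rational slopes, on each cone of some rational subdivision. Recall from \cite{AR} the product of a PL function $\varphi$ with a balanced weighted fan, on whose cones $\varphi$ is linear. It gives a cone $\tau$ of codimension one the weight
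\[
\sum_{\sigma\supset\tau}w_\sigma\,\varphi_\sigma(v_\sigma)-\varphi_\tau\Bigl(\sum_{\sigma\supset\tau}w_\sigma v_\sigma\Bigr).
\]
Here $w_\sigma$ are the weights, $v_\sigma$ are the primitive normal vectors, and $\varphi_\sigma$ is the linear extension of $\varphi|_\sigma$. For a polynomial $\Theta$ in PL functions, let $\deg\Theta$ be the weight of the zero-dimensional part of $\Theta\cdot\fT$.

We use the following standard facts. Choose a unimodular fan supported on $\fT$ on which the functions under consideration are linear. The closure $\overline U$ of $U$ in the associated toric variety is complete \cite{Te}. Each $\varphi$ defines a toric $\bQ$-Cartier divisor $D_\varphi$. At a point of $U$ over a discretely valued field, with $|\cdot|=e^{-\ord}$, the order of $D_\varphi$ is the value of $\varphi$ at the tropicalization of that point. Finally,
\begin{equation}\label{katz}
\int_{\overline U}D_{\varphi_1}\cdots D_{\varphi_{\dim U}}=\deg(\varphi_1\cdots\varphi_{\dim U})
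\end{equation}
by \cite{Ka}.

\subsection{Incidence conditions}

Put $h_{j\ell}(x_1)=u_{j\ell}$. The tropical counterpart of $ev_i^*H_j$ is the PL function
\[
\eta_{ij}=\max_\ell h_{j\ell}(x_i).
\]
We write $\eta_i=(\eta_{i1},\dots,\eta_{iN})$.

For descendants, fix $J\subset\{1,\dots,N\}$. Let $\psi_i^J$ be the class on $\Mb$ of the cotangent line at $x_i$, taken after projecting to $\prod_{j\in J}\bP^{m_j}$ and stabilizing.

\begin{df}\label{psi}
For $i\geq2$, let $t_i$ be the largest $t$ such that
\[
t\leq\delta_{x_ix_l}\quad(l\geq 2,\ l\neq i),\qquad g_j(x_i,t)\leq\eta_{ij}\quad(j\in J).
\]
Let $t_1$ be the least $t$ such that
\[
t\geq\delta_{x_2x_l}\quad(l\geq3),\qquad g_j(x_2,t)\leq\eta_{1j}+d_jt\quad(j\in J).
\]
Put $\Psi^J_1=t_1$, and $\Psi_i^J=-t_i$ for $i\geq2$.
\end{df}

Each $g_j(x_i,t)$ is a maximum of finitely many linear forms in $(\delta,u,t)$, whose slopes in $t$ lie between $0$ and $d_j$. Solving the inequalities for $t$ shows that the $\Psi_i^J$ are PL functions.

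\subsection{Energies and weights}

For $a\in\bZ^N_{\geq0}$ put $g_a=\sum_ja_jg_j$.

\begin{df}
For $0\leq r\leq a\cdot d+1$, the $r$-th \emph{energy} of a tropical curve is
\[
\mathcal E_{a,r}=\min_{\zeta_1,\dots,\zeta_r\in\Gamma}\Bigl(\sum_{i}g_a(\zeta_i)-\sum_{i<l}\langle\zeta_i,\zeta_l\rangle\Bigr),
\]
with $\mathcal E_{a,0}=0$. For $0\leq r\leq a\cdot d$ put $\rho_{a,r}=\mathcal E_{a,r+1}-\mathcal E_{a,r}$.
\end{df}

\begin{lem}
The minimum exists, and $\mathcal E_{a,r}$ is a PL function on $\fT$.
\end{lem}
\proof
Fix the curve, and choose $R\geq0$ larger than all $\delta_{pq}$. For $\zeta=(p,t)$ put $\zeta^+=\max(t,R)$. Then $\langle\zeta,\zeta'\rangle\leq\zeta^++\zeta'^+$. The function $g_j$ has slope $d_j$ for $t\geq R$. It is bounded for $t\leq R$, because at each end $p$ some $h_{j\ell}$ stays finite. So, up to a constant, the expression to be minimized is at least $(a\cdot d-r+1)\sum\zeta_i^+\geq0$.

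Now write $\zeta_i=(p_i,t_i)$ and fix the labels $p_i$. The expression is a homogeneous rational piecewise linear function of $(\delta,u,t_1,\dots,t_r)$, and it is Lipschitz. Being bounded below in the $t_i$, it attains its minimum in these variables. This minimum is Lipschitz on $\fT$. Its epigraph is the projection of a finite union of rational polyhedral cones, so it is PL. Finally we minimize over the finitely many choices of labels. \qed

\begin{df}\label{euler}
Let $\kappa=\sum n_ay^a$ as in \eqref{expand}, and put $\chi(\kappa)=\sum n_a(a\cdot d+1)$. The \emph{tropical Euler class} $e(\kappa)$ is the homogeneous part of degree $\chi(\kappa)$ of the power series
\[
\prod_a\prod_{r=0}^{a\cdot d}(1+\rho_{a,r})^{n_a}.
\]
It is a polynomial in PL functions on $\fT$.
\end{df}

\subsection{Degrees and virtual classes}

Let $\pi$ and $f$ denote the universal curve and the universal map. For $a\geq0$, the sheaf $\mathcal H_a=\pi_*f^*\cO(a)$ is a vector bundle of rank $a\cdot d+1$ on $\Mb$, and it commutes with base change. For $\kappa$ as in \eqref{expand}, put $\kappa^\sharp=\sum n_a[\mathcal H_a]$. For $W\subset\PP$, we denote by $\Mb_{0,k}(W,d)$ the union over all classes of $W$ which have degree $d$.

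We need the theorem of Kim, Kresch and Pantev \cite{KKP}. Let $W$ be smooth and projective, and let $W'\subset W$ be the smooth zero scheme of a regular section of a globally generated bundle $F$. Then
\begin{equation}\label{KKP}
\sum_{\beta'\mapsto\beta}\iota_*[\Mb_{0,k}(W',\beta')]^{vir}=c_{top}(\pi_*f^*F)\cap[\Mb_{0,k}(W,\beta)]^{vir}.
\end{equation}

\begin{lem}\label{tower}
If $Z\subset\PP$ is a tower with classes $\kappa_1,\dots,\kappa_t$, then
\[
\iota_*[\Mb_{0,k}(Z,d)]^{vir}=\prod_{j=1}^tc_{\chi(\kappa_j)}(\kappa_j^\sharp)\cap[\Mb].
\]
\end{lem}
\proof
The operation $R\pi_*f^*$ is additive on $K(W_{j-1})$. Hence, on $\Mb_{0,k}(W_{j-1},d)$, the vector bundle $\pi_*f^*F_j$ has the same $K$-class as the restriction of $\kappa_j^\sharp$. Its rank is therefore $\chi(\kappa_j)$, and its top Chern class is the restriction of $c_{\chi(\kappa_j)}(\kappa_j^\sharp)$. Now apply \eqref{KKP} and the projection formula for $j=t,t-1,\dots,1$. \qed

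\begin{lem}\label{push}
Let $\mu:Z\to G/P$ be as in Proposition \ref{BS}, and let $\beta\in H_2(G/P,\bZ)$ be effective or zero. Put
\begin{equation}\label{degree}
d_j=\int_ZH_j\cdot\mu^*PD(\beta).
\end{equation}
Then $d_j\geq0$, and the morphism $\Mb_{0,k}(Z,d)\to\Mb_{0,k}(G/P,\beta)$ pushes the virtual class forward to the fundamental class.
\end{lem}
\proof
The stack $\Mb_{0,k}(G/P,\beta)$ is nonempty and smooth of the expected dimension \cite{FP}. The map $\mu$ is an isomorphism over the complement of a closed set $A$ of codimension at least two. By Kleiman's theorem, a general $G$-translate of any stable map avoids $A$. So the maps which avoid $A$ form a dense open substack $\mathcal M^\circ$.

The lift of such a map to $Z$ has intersection number $\mu_*\Delta\cdot\beta$ with each divisor $\Delta$ of $Z$. Hence its degree is $d$, and $d_j\geq0$. Taking $\Delta=K_Z$ shows that the two moduli spaces have the same virtual dimension. The morphism between them is an isomorphism over $\mathcal M^\circ$, where both are unobstructed. The pushforward is thus a cycle of top dimension which agrees with the fundamental class on a dense open set. \qed

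\subsection{Stable maps and their tropicalizations}

Consider a point of $U$ over an algebraically closed valued field $L\supset\bC$, where the absolute value is trivial on $\bC$. Let $\Gamma$ be its tropical curve. For $z\in L$ put
\[
w_a(z)=\prod_j\max_\ell|f_{j\ell}(z)|^{a_j}.
\]

\begin{lem}\label{lift}
\begin{enumerate}[(i)]
\item For $z_1,\dots,z_r\in L$ there are $\zeta_1,\dots,\zeta_r\in\Gamma$ with
\[
\log w_a(z_i)=g_a(\zeta_i),\qquad\log|z_i-z_l|\leq\langle\zeta_i,\zeta_l\rangle\quad(i\neq l).
\]
\item Let $\zeta_i=(p_i,t_i)$ be given, with $t_i\in\log|L^*|$. Then there are $z_i\in L$ for which all these relations are equalities.
\end{enumerate}
\end{lem}
\proof
(i) Let $p\in S$ be nearest to $z_i$, and put $\zeta_i=(p,\log|z_i-p|)$. Then $\log|z_i-q|=\langle\zeta_i,q\rangle$ for every $q\in S$, which gives the first relation. If $z_i=p$, take $\zeta_i=(p,t)$ with $t\ll0$ instead. The second relation is the ultrametric inequality.

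(ii) Take $z_i=p_i+\xi_i\tau_i$, where $\log|\tau_i|=t_i$ and the $\xi_i\in\bC$ are general. Then no leading terms cancel in $z_i-q$ or in $z_i-z_l$. \qed\\

Choose a complete normal variety $Y$ with generically finite surjections $q:Y\to\overline U$ and $Y\to\Mb$, compatible with $U\to\Mb$ on a dense open set. To obtain one, take a finite cover $M'\to\Mb$ by a scheme and a component of $U\times_{\Mb}M'$ which dominates $U$. Then normalize $\overline U\times M'$, or rather the closure of the image of this component in it, in the function field of the component.

Let $K=\bC(Y)$. The generic fiber of $\mathcal H_a$ on $Y$ is the space of polynomials in $K[s]$ of degree at most $a\cdot d$. It is filtered by the subspaces of polynomials of degree less than $r$. We replace $Y$ by the normalized closure of its graph in the flag bundle of $\mathcal H_a$, for each of the finitely many $a$ in \eqref{expand}. Then these subspaces extend to subbundles $\mathcal F_{a,r}\subset\mathcal H_a$.

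\begin{prop}\label{key}
The following equalities hold in $\operatorname{Pic}(Y)\otimes\bQ$.
\begin{enumerate}[(i)]
\item $c_1(\mathcal F_{a,r+1}/\mathcal F_{a,r})=q^*D_{\rho_{a,r}}$.
\item $ev_i^*H_j=q^*D_{\eta_{ij}}$.
\item $\psi_i^J=q^*D_{\Psi_i^J}$.
\end{enumerate}
\end{prop}
\proof
A prime divisor $E\subset Y$ gives the absolute value $e^{-\ord_E}$ on $K$, and hence a point $\trop(E)\in\fT$. The order of $q^*D_\varphi$ along $E$ is $\varphi(\trop(E))$. Since $Y$ is normal, it is enough to give, for each line bundle, a rational section with the required order along every $E$.

Fix $E$, and extend its absolute value to an algebraic closure $L$ of $K$. Let $L^\circ$ be the valuation ring of $L$. The map $Y\to\Mb$ gives a stable map $f:\mathcal C\to\PP$ over $L^\circ$ with generic fiber $\bP^1_L$. Any free $L^\circ$-module of finite rank is the unit ball of a norm $\|\cdot\|$ on its generic fiber. For a rational section of a line bundle on $Y$, the order along $E$ is $-\log\|\cdot\|$.

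(i) Let $\Lambda=H^0(\mathcal C,f^*\cO(a))$. Each $z\in L$ extends to a section of $\mathcal C$. Along this section, $f^*\cO(a)$ is generated by a monomial of multidegree $a$ in the $f_{j\ell}(z)$ which has the largest absolute value, namely $w_a(z)$. Evaluating at $z$ and dividing by that monomial gives a linear form
\[
\epsilon_z:\Lambda\to L^\circ,\qquad|\epsilon_z(v)|=|v(z)|/w_a(z).
\]

These forms generate the dual of $\Lambda$. Indeed, choose more than $a\cdot d$ smooth points, different from $x_1$, on each component of the special fiber, and lift them to sections. On every component the degree of $f^*\cO(a)$ is at most $a\cdot d$. So a section over the special fiber which vanishes at all the chosen points is zero, and Nakayama's lemma applies.

It follows that the exterior products of $r$ such forms generate the dual of $\bigwedge^r\Lambda$. Applying them to $\sigma_r=1\wedge s\wedge\dots\wedge s^{r-1}$ gives Vandermonde determinants, and so
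\[
\|\sigma_r\|=\max_{z_1,\dots,z_r\in L}\frac{\prod_{i<l}|z_i-z_l|}{\prod_iw_a(z_i)}.
\]
The value group of $L$ is dense in $\bR$. Thus Lemma \ref{lift} gives
\[
-\log\|\sigma_r\|=\mathcal E_{a,r}(\trop(E)).
\]
Now $\sigma_r$ is a rational section of $\det\mathcal F_{a,r}$, which is a subbundle of $\bigwedge^r\mathcal H_a$. Hence $c_1(\mathcal F_{a,r})=q^*D_{\mathcal E_{a,r}}$, and (i) follows by subtraction.

(ii) For $i\geq2$, the fiber at $x_i$ of the $j$-th hyperplane bundle is generated by the $f_{j\ell}(x_i)$. So the section given by the polynomial $1$ has order $\max_\ell\log|f_{j\ell}(x_i)|=\eta_{ij}$. For $i=1$, the section given by $s^{d_j}$ has order $\max_\ell\log|c_{j\ell}|=\eta_{1j}$.

(iii) Stabilize $\mathcal C$ with respect to the factors in $J$, and let $C$ be the component of the special fiber which contains $x_i$. Suppose first that $i\geq2$. Contracting the other components gives a projective line over $L^\circ$, on which the sections $x_i$ and $x_1$ are disjoint. It has a coordinate $(s-x_i)/\tau$ with $\tau\in L^*$. So the cotangent vector $ds$ at $x_i$ has order $-\log|\tau|$. We must show that $\log|\tau|=t_i$.

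A rational number $t$ satisfies the inequalities of Definition \ref{psi} exactly when the open disc $\log|z-x_i|<t$ has two properties: it contains no other marked point, and for $j\in J$ the reduction of $[f_{j0}:\dots:f_{jm_j}]$ is constant on it. This is clear for the first property. For the second, note that $h_{j\ell}(x_i,t)$ is the logarithm of the supremum of $|f_{j\ell}|$ on the disc. If $g_j(x_i,t)\leq\eta_{ij}$, the Taylor expansion at $x_i$ gives $\log|f_{j\ell}(z)-f_{j\ell}(x_i)|<\eta_{ij}$ on the disc, so the reduction is constant. Conversely, suppose that the reduction is constant. Then a coordinate which is largest at $x_i$ is largest on the whole disc. It has no zero there, so its absolute value is constant, and $g_j(x_i,t)=\eta_{ij}$.

The open disc of radius $|\tau|$ reduces to the single point $x_i\in C$. So it has both properties. Suppose that a larger open disc had them too. Then $C$ would be contracted. So would all branches attached to $C$ away from $x_1$, and these branches would carry no marked points. By stability there are no such branches. The component $C$ would then have only two special points, which contradicts stability. Hence $\log|\tau|=t_i$.

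For $i=1$, use the coordinate $\tau/s$, the discs $\log|z|>t$ and the functions $s^{-d_j}f_{j\ell}$. The same argument shows that $d(1/s)$ has order $\log|\tau|=t_1$. \qed

\begin{rem}\label{greedy}
The functions $\rho_{a,r}$ can be found by placing the charges one at a time. Choose $\zeta_{r+1}$ so as to minimize $g_a(\zeta)-\sum_{i\leq r}\langle\zeta,\zeta_i\rangle$, and call the minimum $b_r$. Then $b_r=\rho_{a,r}$.

Indeed, $\mathcal E_{a,r}\leq b_0+\dots+b_{r-1}$ by definition. For the converse, realize $\Gamma$ over a field $L$ with value group $\bR$, and lift the $\zeta_i$ to $z_i$ as in the proof of Lemma \ref{lift}(ii). The monic polynomials $v_r=\prod_{i\leq r}(s-z_i)$ satisfy $|v_r|\leq e^{-b_r}w_a$ on $L$. The Vandermonde determinant of any $z'_1,\dots,z'_r$ equals $\det(v_{i-1}(z'_l))$. So its absolute value is at most $e^{-b_0-\dots-b_{r-1}}\prod_l w_a(z'_l)$. Lemma \ref{lift}(ii) now gives $\mathcal E_{a,r}\geq b_0+\dots+b_{r-1}$.
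\end{rem}

\subsection{Counting invariants}

\begin{lem}\label{transfer}
Let $\Theta$ be a polynomial in the classes $c_{\chi(\kappa)}(\kappa^\sharp)$, $ev_i^*H_j$ and $\psi_i^J$. Let $\Theta^{trop}$ be obtained by substituting $e(\kappa)$, $\eta_{ij}$ and $\Psi_i^J$ for them. Then
\[
\int_{\Mb}\Theta=\frac1D\deg\Theta^{trop}.
\]
\end{lem}
\proof
By Proposition \ref{key}(i), the total Chern class of $\mathcal H_a$ on $Y$ is $\prod_r(1+q^*D_{\rho_{a,r}})$. With (ii) and (iii), this shows that the pullback of $\Theta$ to $Y$ is obtained from $\Theta^{trop}$ by replacing each PL function $\varphi$ with $q^*D_\varphi$. By \eqref{katz}, its integral is $\deg(q)\cdot\deg\Theta^{trop}$. On the other hand, $Y\to\Mb$ has degree $\deg(q)\cdot D$. \qed

\begin{thm}\label{towerthm}
Let $Z\subset\PP$ be a tower with classes $\kappa_1,\dots,\kappa_t$. Let $\gamma_1,\dots,\gamma_k$ be polynomials in $H_1,\dots,H_N$, and let $J=\{1,\dots,N\}$. Then for all $b_i\geq0$,
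\[
\sum_{\beta\mapsto d}\bigl\langle\tau_{b_1}\gamma_1,\dots,\tau_{b_k}\gamma_k\bigr\rangle^Z_{0,k,\beta}
=\frac1D\deg\Bigl(\prod_{j=1}^te(\kappa_j)\prod_{i=1}^k(\Psi_i^J)^{b_i}\gamma_i(\eta_i)\Bigr).
\]
\end{thm}
\proof
Combine Lemmas \ref{tower} and \ref{transfer}. \qed\\

We now come to the main theorem. Let $V$ be a globally generated vector bundle on $G/P$, and let $X\subset G/P$ be the smooth zero scheme of a regular section. The case $V=0$ is $X=G/P$. Let $\beta\in H_2(G/P,\bZ)$ be effective or zero, and let $\gamma_1,\dots,\gamma_k\in H^*(G/P,\bQ)$. The tropical data are as follows.
\begin{enumerate}
\item The ambient space is $\PP=\bP^1\times\dots\times\bP^N$. The degree $d$ is given by \eqref{degree}, and $\kappa_1,\dots,\kappa_N$ are given by \eqref{kappa}.
\item The class $\kappa_{N+1}\in K(\PP)$ restricts to $\mu^*V$. If the pullback of $V$ to $G/B$ has class $\sum[L_\lambda]$, we may take $\kappa_{N+1}=\sum y^{\lambda^{(N)}}$.
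\item The polynomial $\widetilde\gamma_i$ in $H_1,\dots,H_N$ restricts to $\mu^*\gamma_i$. To find one, write $\gamma_i$ on $G/B$ as a polynomial in the classes $c_1(L_\lambda)$, and replace $c_1(L_\lambda)$ by $\lambda^{(N)}\cdot H$.
\item The set $J$ consists of the positions in $(i_1,\dots,i_N)$ of the last occurrences of those letters $i$ for which $P_i\not\subset P$.
\end{enumerate}

\begin{thm}\label{main}
For all $b_i\geq0$,
\begin{multline*}
\sum_{\beta'\mapsto\beta}\bigl\langle\tau_{b_1}(\gamma_1|_X),\dots,\tau_{b_k}(\gamma_k|_X)\bigr\rangle^X_{0,k,\beta'}\\
=\frac1{\prod_{j=1}^N(d_j!)^{j+1}}\,\deg\Bigl(\prod_{j=1}^{N+1}e(\kappa_j)\prod_{i=1}^k(\Psi_i^J)^{b_i}\,\widetilde\gamma_i(\eta_i)\Bigr).
\end{multline*}
\end{thm}
\proof
By \eqref{KKP}, the left side is
\[
\int_{\Mb_{0,k}(G/P,\beta)}c_{top}(\pi_*f^*V)\prod_i\psi_i^{b_i}ev_i^*\gamma_i .
\]
By Lemma \ref{push}, we may pull the integrand back and integrate over $[\Mb_{0,k}(Z,d)]^{vir}$. We show that each factor is then restricted from $\Mb$.

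The class $ev_i^*\gamma_i$ becomes $ev_i^*\widetilde\gamma_i$. Stabilization only contracts trees of rational curves, so it does not change $R\pi_*f^*V$. Hence the Euler class becomes $c_{\chi(\kappa_{N+1})}(\kappa_{N+1}^\sharp)$.

For $\lambda=\sum_{P_i\not\subset P}\omega_i$, the bundle $L_\lambda$ descends to an ample bundle on $G/P$. Its pullback to $Z$ has class $\sum_{j\in J}H_j$. So stabilizing a map after composition with $\mu$ gives the same curve as stabilizing it with respect to the factors in $J$. Hence $\psi_i$ becomes $\psi_i^J$.

The theorem now follows from Proposition \ref{BS} and Lemmas \ref{tower} and \ref{transfer}. \qed\\

Without descendants, the formula is a count of tropical curves matching constraints. Consider the balanced fan, with rational weights,
\[
\fT_X=e(\kappa_1)\cdots e(\kappa_{N+1})\cdot\fT.
\]
Its dimension $v$ is the virtual dimension of the space of stable maps to $X$. By linearity, it suffices to evaluate the formula on a monomial of degree $v$ in the $\eta_{ij}$. For each factor $\eta_{ij}$ of this monomial, choose general real numbers $\theta_0,\dots,\theta_{m_j}$. Impose the condition that
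\begin{equation}\label{hyp}
\max_\ell\bigl(h_{j\ell}(x_i)+\theta_\ell\bigr)
\end{equation}
is attained at least twice. This says that the $i$-th marked point lies on a general tropical hyperplane in the $j$-th factor.

\begin{cor}\label{count}
Only finitely many tropical curves $h\in\fT_X$ match these conditions. Each lies in the interior of a maximal cone, of weight $w(h)$, and each maximum \eqref{hyp} is attained for exactly two indices $\ell,\ell'$. Let $\mathfrak D(h)$ be the absolute value of the determinant of the $v$ linear forms $h_{j\ell}(x_i)-h_{j\ell'}(x_i)$ on the lattice of that cone. Then the contribution of the monomial to Theorem \ref{main} is
\[
\frac1D\sum_hw(h)\,\mathfrak D(h).
\]
\end{cor}
\proof
The function \eqref{hyp} differs from $\eta_{ij}$ by a bounded function, so using it instead does not change the degree \cite[Section 8]{AR}. On each cone, the conditions are finitely many systems of linear equations with general right sides. Such a system has no solution unless its linear forms are independent. This excludes cones of dimension less than $v$ and maxima attained three times, and it proves finiteness. At the remaining solutions the intersection is transverse, with multiplicity $w(h)\mathfrak D(h)$. \qed

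\section{Examples}

\subsection{Flag manifolds of type A}

The manifold $F_n$ of complete flags $S_1\subset\dots\subset S_{n-1}\subset\bC^n$ is itself a tower in $\prod_{j=1}^{n-1}\bP(\bigwedge^j\bC^n)$. Indeed, once $S_1,\dots,S_{j-1}$ are chosen, $\det S_j$ is an arbitrary line in the subbundle $\det S_{j-1}\otimes(\bC^n/S_{j-1})$ of $\bigwedge^j\bC^n$. As in Proposition \ref{BS}, we obtain
\[
\kappa_j=y_j\Bigl(\binom nj-\frac1{y_{j-1}}\Bigl(n-\sum_{l=1}^{j-1}\frac{y_{l-1}}{y_l}\Bigr)\Bigr),\qquad y_0=1.
\]
For $F_3$ this gives $\kappa_1=0$ and $\kappa_2=y_1y_2$. For $F_4$ we get $\kappa_2=4y_1y_2-y_1^2y_2$, so negative exponents do occur in Definition \ref{euler}.

Let $\mathfrak S_w$ be the Schubert polynomial of $w$, and put $\eta_{i0}=0$. Theorem \ref{towerthm} gives
\[
\langle\sigma_{w_1},\dots,\sigma_{w_k}\rangle_{0,k,d}
=\frac1D\deg\Bigl(\prod_je(\kappa_j)\prod_i\mathfrak S_{w_i}(\eta_{i1}-\eta_{i0},\dots,\eta_{i,n-1}-\eta_{i,n-2})\Bigr).
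\]

For the Grassmannian $\Gr(r,r+c)$ we use Theorem \ref{main}. Number the boxes $(a,b)$ of an $r\times c$ rectangle row by row, so that $j=(a-1)c+b$, and take the word with $i_j=c+a-b$. A point of $Z$ is a system of subspaces $S_{a,b}$ of dimension $c+a-b$ with
\[
S_{a-1,b}\subset S_{a,b}\subset S_{a,b-1},\qquad S_{0,b}=\bC^{c-b},\qquad S_{a,0}=\bC^{c+a},
\]
and its image under $\mu$ is $S=S_{r,c}$. Put $y_{a,b}=1$ and $H_{a,b}=0$ when $ab=0$. Then \eqref{kappa} reads
\begin{equation}\label{grass}
\kappa_{a,b}=y_{a,b}\Bigl(j+1-\frac1{y_{a-1,b-1}}-\frac{y_{a-1,b-1}}{y_{a-1,b}\,y_{a,b-1}}\Bigr).
\end{equation}

Outside a set of codimension two in the Grassmannian, $S$ is transverse to each $\bC^{c+a}$ and
\[
S_{a,b}=(S\cap\bC^{c+a})\oplus\bC^{c-b}\qquad(a,b\geq1).
\]
So a class of degree $e$ has $d=(e,\dots,e)$. The set $J$ consists of the last box. The spaces $S_{a,c}$ form a complete flag in $S$. Hence the Schubert class $\sigma_\lambda$ is represented by the Schur polynomial
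\[
s_\lambda(H_{1,c}-H_{0,c},\ \dots,\ H_{r,c}-H_{r-1,c}).
\]
For $r=c=e=k=3$, the formula computes the invariant which the degeneration of Proposition \ref{counter} misses.

\subsection{Moduli spaces of rank 2 bundles on a curve of genus $g$}

Let $X$ be the moduli space of stable rank two bundles with fixed determinant of odd degree on a curve of genus $g\geq2$. These spaces form a smooth family as the curve varies, so we may assume that the curve is hyperelliptic. By Desale and Ramanan \cite{DR}, $X$ is then the variety of $(g-1)$-dimensional subspaces of $\bC^{2g+2}$ which are isotropic for a nonsingular pencil of quadrics. It is the smooth zero scheme \cite{Re} of a regular section of
\[
V=(\operatorname{Sym}^2S^\vee)^{\oplus2}
\]
on $\Gr(g-1,2g+2)$.

Take $r=g-1$ and $c=g+3$, with the classes \eqref{grass} and the further class
\[
\kappa_{N+1}=2\sum_{1\leq a\leq a'\leq g-1}\frac{y_{a,c}\,y_{a',c}}{y_{a-1,c}\,y_{a'-1,c}}.
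\]
The group $H_2(X,\bZ)\cong\bZ$ injects into the homology of the Grassmannian. So the sum over $\beta'$ in Theorem \ref{main} has at most one term, and we obtain the following.

\begin{prop}
For every $g\geq2$, each genus zero descendant invariant of $X$ with $k\geq3$ insertions restricted from the Grassmannian equals the tropical number of Theorem \ref{main} formed from these classes. \qed
\end{prop}

When $g=2$, the manifold $X$ is the intersection of two quadrics in $\bP^5$ considered in \cite{N}, and the restricted classes span its even rational cohomology.

\end{document}
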